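# On Degrees and Genera of Curves in Projective Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Halphen's existence problem, up to constant factors, on every smooth complex projective variety of dimension $\ge3$. An algebraic class of degree $d$ lying well inside the movable cone contains an irreducible curve of each geometric genus between $ad$ and $bd^2$. These curves are smooth outside a fixed finite set, and smooth everywhere if the class is near a power of an ample class. On non-ruled surfaces we construct nodal curves in nearly the whole range predicted by counting dimensions. We also determine asymptotically the last gap among the genera of curves on a very general surface in $\mathbb P^3$.

## Introduction

Gruson and Peskine [GP], completing work of Halphen, showed that $\mathbb P^3$ contains a smooth connected curve of degree $d$ and genus $g$ whenever $0\le g\le d(d-3)/6+1$. One would like to know how much of this survives on an arbitrary smooth projective variety $X$ of dimension $\ge3$. J. A. Chen [Ch] proved that all large genera occur. His construction does not allow the degree to be chosen: it is roughly a constant times $\sqrt g$.

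There are some evident restrictions. The genus is at most quadratic in the degree. On many varieties, such as very general hypersurfaces of high degree [Cl], it is at least linear in the degree. Finally, all irreducible curves in a class outside the movable cone lie on a fixed divisor. Here the movable cone is the dual of the cone of pseudoeffective divisors [BDPP]. Our main result says that, up to constants, nothing else gets in the way.

We work over $\mathbb C$. Let $\Lambda\subset H_2(X,\mathbb Z)$ be the subgroup generated by algebraic curves.

**Theorem 1.** *Let $X$ be a smooth projective variety of dimension $n\ge3$, and let $H$ be ample. Let $\mathcal K\subset N_1(X)_{\mathbb R}$ be a closed cone whose nonzero elements are interior to the movable cone. There exist $a,b>0$ and a finite set $P\subset X$ with the following property. For every $\beta\in\Lambda$ of degree $d=H\cdot\beta>0$ with numerical class in $\mathcal K$, and every integer $g$ with*
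$$ad\le g\le bd^2,$$
*there is an irreducible curve of class $\beta$ and geometric genus $g$ which is smooth outside $P$.*

*If $\mathcal K\setminus0$ lies in the open cone $\{\omega^{n-1}:\omega\text{ an ample real class}\}$, then $P$ can be taken empty.*

For example, suppose $X$ has Picard number one. Then every large degree of an algebraic 1-cycle is realized by smooth curves of all genera in $[ad,bd^2]$. On any $X$, taking $\beta=mH^{n-1}$ recovers Chen's theorem.

The earlier existence results for pairs $(d,g)$ known to us concern special varieties, such as projective spaces [GP], [Ra] and general Calabi–Yau complete intersections [Kn]. Upper bounds for the genus on threefolds are studied in [Li], [DRS]. For the approximation of movable classes by irreducible or smooth curves, see [LX], [Wu].

We also treat surfaces. There a dimension count predicts nodal curves in $|L|$ of every geometric genus down to about $K\cdot L$. Theorem 2 proves this on every non-ruled surface, with an explicit error term. Without rational curves the error is $(2+o(1))\sqrt{L^2}$. It is $o(\sqrt{L^2})$ if, in addition, the algebraic fundamental group is infinite. Theorem 3 shows that the last gap on a very general surface of degree $d$ in $\mathbb P^3$ is asymptotic to $\frac12d^{5/2}$, which answers a question in [CFZ2].

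Section 1 constructs abstract curves with line bundles of prescribed small degrees. Section 2 uses them as parameter spaces for complete intersections, which we then project to $X$. Section 3 contains the results on surfaces, and examples.

## 1. A Numerical Lemma

As in [GP] and [Ch], we adjust the genus by a sum of squares.

**Lemma 1.** *Given positive integers $s,k$, there is a constant $c$ with the following property. For all integers $q\ge c$ and $m_1,\dots,m_s\ge c\sqrt q$, there exist a smooth connected curve $R$ of genus $q$, a very ample line bundle $L$ on $R$, and line bundles $M_i$ of degree $m_i$ such that each $M_i-kL$ is globally generated.*

*Proof.* Put $t=5s+8$. Let $\sigma,F$ be the rulings of $\mathbb P^1\times\mathbb P^1$. Blow up $2t$ points on distinct members of $|F|$, and call the exceptional curves $E_j,E_j'$, $1\le j\le t$. For any set $J$ of exceptional curves, the class
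$$\sigma+|J|F-\sum_{E\in J}E\tag{1}$$
is base point free, by Lagrange interpolation. Hence $L=2\sigma+(2t+1)F-\sum(E_j+E_j')$ is very ample.

For integers $h\ge1$, $l\ge2ht$ and $|x_j|\le h$, consider the class
$$2h\sigma+lF-\sum_j\big((h+x_j)E_j+(h-x_j)E_j'\big).$$
It is a sum of $2h$ classes (1) and a nonnegative multiple of $F$, and it has positive square. So a general member $R$ is smooth and connected, with
$$g(R)=(2h-1)(l-1)-t(h^2-h)-\sum x_j^2,\qquad L\cdot R=2l+2h(t+1).$$

Take $h=\lfloor\sqrt{q/4t}\rfloor$, and let $l$ be the least integer for which
$$T:=(2h-1)(l-1)-t(h^2-h)-q\ge sh^2.$$
Then $T\le(s+2)h^2$, $l\ge2ht$ and $l=O(\sqrt q)$.

For $i\le s$, let $M_i$ be the restriction to $R$ of $kL+(\sigma+F-E_i)+b_iF$. Its degree is $kL\cdot R+l+h-x_i+2hb_i$. If $c$ is large, we can make this equal to $m_i$ with $b_i\ge0$ and $|x_i|\le h$.

The number $T-\sum_{i\le s}x_i^2$ is a sum of $s+2$ integers in $[0,h^2]$, and each of these is a sum of four squares. Use them to define the remaining $4(s+2)$ numbers $x_j$. Then $g(R)=q$. ∎

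## 2. Main Theorem

Lehmann and Xiao [LX] showed that an interior movable class is a limit of pushforwards of powers of ample classes. We need to know that no limit is necessary.

**Lemma 2.** *Every class $\beta$ interior to the movable cone equals $\mu_*(\omega^{n-1})$ for some birational morphism $\mu:X'\to X$, with $X'$ smooth and projective, and some ample real class $\omega$ on $X'$.*

*Proof.* The volume function is $C^1$ on the big cone [BFJ]. It is log concave there, and tends to zero at the boundary [La, 2.2.44, 11.4.9]. Also $\beta$ is positive on nonzero pseudoeffective classes. Thus
$$u(L)=\beta\cdot L-\log\operatorname{vol}(L)$$
is a convex function on the big cone with compact sublevel sets. Let $L_0$ be a minimum, and put $\Omega=\{u\le u(L_0)+1\}$. On $\partial\Omega$ we have $\nabla u(L)\cdot(L-L_0)\ge1$.

Fix $\eta>0$. Triangulate a neighborhood of $\Omega$ finely, with rational vertices. Choose Fujita approximations [La, 11.4.4] at the vertices, ample on a common model $\mu:X'\to X$, and interpolate linearly. By log concavity, we obtain ample classes $\omega(L)$, continuous in $L\in\Omega$, such that $\mu^*L-\omega(L)$ is pseudoeffective and $\omega(L)^n\ge\operatorname{vol}(L)-\eta$.

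For $A$ ample on $X$ and $t>0$,
$$\operatorname{vol}(L\pm tA)\ge\omega(L)^n\pm nt\,\omega(L)^{n-1}\cdot\mu^*A.$$
For the plus sign, expand $(\omega(L)+t\mu^*A)^n$. For the minus sign, use Siu's inequality [La, 2.2.15]. Taking $t=\sqrt\eta$, we see that $n\mu_*\omega(L)^{n-1}\to\nabla\operatorname{vol}(L)$ uniformly on $\Omega$ as $\eta\to0$.

So for small $\eta$, the continuous field
$$\beta-\frac{n}{\operatorname{vol}(L)}\,\mu_*\omega(L)^{n-1}$$
is positive on $L-L_0$ along $\partial\Omega$. By Brouwer's theorem it has a zero $L$. Now rescale $\omega(L)$. ∎

**Lemma 3.** *Let $\phi:V\to X$ be a surjective morphism from a smooth projective variety of dimension $s+1$. Let $P$ be the finite set of points whose fiber has dimension $s$. Let $C$ be the intersection of general members of $s$ very ample linear systems. Then $C$ is a smooth connected curve, and $\phi$ embeds $C\setminus\phi^{-1}(P)$ in $X\setminus P$.*

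*Proof.* The first assertion is Bertini's theorem. Containing a given subscheme of length two imposes $2s$ conditions on the divisors. So it suffices to show that such subschemes of fibers over $X\setminus P$ depend on at most $2s-1$ parameters.

Over the open subset of $X$ where $\phi$ is smooth, they depend on at most $n+2(s+1-n)\le2s-1$ parameters. The rest of $V\setminus\phi^{-1}(P)$ has dimension $\le s$, and its fibers have dimension $\le s-1$. This bounds the pairs of distinct points. It also bounds the directions killed by $d\phi$ at points where $d\phi\ne0$. The locus $d\phi=0$ has finite image, so outside $\phi^{-1}(P)$ it has dimension $\le s-1$. It contributes at most $(s-1)+s$ parameters. ∎

We shall take complete intersections in $X'\times\mathbb P^r\times R$, with $R$ as in Lemma 1. Their class and genus depend *linearly* on $m_1,\dots,m_s$ and $q-1$. This reaches a subgroup of finite index in $\Lambda\times\mathbb Z$. To reach the other cosets we pass, by liaison [PS], to the curve residual to a bounded number of fixed curves.

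*Proof of Theorem 1.* By compactness and Lemma 2, it is enough to treat the classes in a conical neighborhood of one class $\beta_0=\mu_*(\omega^{n-1})$. The set $P$ will consist of the points to which $\mu$ contracts a divisor. For the last assertion of the theorem take $\mu=\mathrm{id}$.

Choose $r\ge3$ with $s:=n+r>\dim N^1(X')_{\mathbb R}$. Put $Y=X'\times\mathbb P^r$, and let $p:Y\to X$ be the natural map.

**1. The auxiliary curves.** Since $\mu_*$ is onto on algebraic classes, $\Lambda$ is generated by the pushforwards of finitely many irreducible curves of $X'$, none contracted by $\mu$. Embed their normalizations in $Y$ by means of the factor $\mathbb P^r$.

Next take a smooth curve $\Gamma_0\subset X'$ not contracted by $\mu$. On $\Gamma_0\times\mathbb P^1\subset Y$, let $\Gamma_{i,j}$ be a smooth connected member of $|M\boxtimes\mathcal O(i)|$, where $\deg M=j$. We use $i=1,2$ and two consecutive large values of $j$. Then
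$$\chi(\mathcal O_{\Gamma_{1,j}})=\chi(\mathcal O_{\Gamma_0}),\qquad\chi(\mathcal O_{\Gamma_{2,j}})=2\chi(\mathcal O_{\Gamma_0})-j.$$
The combination $\Gamma_{2,j}-\Gamma_{2,j+1}-\Gamma_{1,j}+\Gamma_{1,j+1}$ is homologous to zero, and its total Euler characteristic is $1$. This replaces Chen's two curves of the same class whose genera differ by one.

Let $\mathcal G$ be the finite set of all these curves in $Y$. Each is smooth and finite over $X$. For any divisor $Q_0$ on $Y$, the elements
$$w(\Gamma)=\big(p_*[\Gamma],\ \chi(\mathcal O_\Gamma)+Q_0\cdot\Gamma\big),\qquad\Gamma\in\mathcal G,\tag{2}$$
generate $\Lambda\times\mathbb Z$. Fix a very ample $B$ on $Y$ such that every $\mathcal I_\Gamma(B)$ is globally generated.

**2. The ample classes.** Choose $\epsilon_1,\dots,\epsilon_s$ spanning $N^1(X')_{\mathbb R}$, with sum zero. Let $\zeta$ be the hyperplane class of $\mathbb P^r$. For small $t>0$ put
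$$A_i=\omega+t\epsilon_i+\zeta,\qquad\alpha_j=p_*\prod_{i\ne j}A_i.$$
Then
$$\alpha_j=\binom{s-1}{n-1}\beta_0-t\binom{s-2}{n-2}\mu_*(\omega^{n-2}\epsilon_j)+O(t^2).$$
By the Hodge index theorem the classes $\mu_*(\omega^{n-2}\epsilon_j)$ span $N_1(X)_{\mathbb R}$, and their sum is zero. Hence, for small $t$, $\beta_0$ is interior to the cone spanned by the $\alpha_j$.

This remains true if we replace the $A_i$ by nearby rational classes and multiply them by a common large integer. So we may assume that the $A_i$ are line bundles with $A_i-B$ very ample. Put
$$Q_0=K_Y+\sum A_i,\qquad N=A_1\cdots A_s,\qquad c_j=\tfrac12\Big(N+Q_0\cdot\prod_{i\ne j}A_i\Big).$$
The $c_j$ are integers, by adjunction. Define
$$\Psi:\mathbb Z^{s+1}\to\Lambda\times\mathbb Z,\qquad\Psi(m_1,\dots,m_s,y)=\Big(\sum m_j\alpha_j,\ \sum m_jc_j+Ny\Big).$$
By hard Lefschetz, $\Lambda\otimes\mathbb R=N_1(X)_{\mathbb R}$. Therefore $\Psi$ has finite cokernel. Choose $k$ so that every element of the cokernel is represented by a sum of at most $k$ elements (2).

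**3. The choice of parameters.** Let $\beta$ have degree $d$ and lie in a small conical neighborhood of $\beta_0$. Numerically, $\beta$ is a real combination of the $\alpha_j$ whose coefficients lie between two fixed positive multiples of $d$.

Given $g$, choose at most $k$ curves $\Gamma_v\in\mathcal G$, repetitions allowed, and integers $m_j,q$ with
$$(\beta,g-1)+\sum_vw(\Gamma_v)=\Psi(m_1,\dots,m_s,q-1).\tag{3}$$
The group $\ker\Psi$ is a lattice in $\ker\Psi_{\mathbb R}$. So we can take the $m_j$ within a bounded distance of the real coefficients above. Then $q=g/N+O(d)$.

Suppose $ad\le g\le bd^2$, which forces $d\ge a/b$. If $a$ is large and then $b$ is small, $q$ and the $m_j$ satisfy the hypotheses of Lemma 1 for $(s,k+1)$. Let $R,L,M_i$ be given by that lemma.

**4. The curve.** Choose distinct points $t_v\in R$, and put
$$W=Y\times R,\qquad\Gamma=\coprod\Gamma_v\times\{t_v\},\qquad D_i=A_i\boxtimes M_i.$$
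The bundle $kL$ stays globally generated after subtracting up to $k$ points. Hence $\mathcal I_\Gamma\otimes(B\boxtimes kL)$ is globally generated. Moreover $D_i-(B\boxtimes kL)$ is very ample. It follows that $D_i-E$ is very ample on the blowup $V$ of $W$ along $\Gamma$, where $E$ is the exceptional divisor.

Let $C\subset V$ be the intersection of general members of the $|D_i-E|$. No component of $E$ maps to a point of $X$. By Lemma 3, $C$ is smooth and connected, and it is embedded in $X$ away from $P$.

Put $Q=K_W+\sum D_i$. The curve $\Gamma$ has codimension $s$, so $K_C=(Q-E)|_C$. The pushforward of $C$ to $W$ has class $\prod D_i-[\Gamma]$, and
$$E\cdot C=\sum D_i\cdot\Gamma-\deg N_{\Gamma/W}=Q\cdot\Gamma+2\chi(\mathcal O_\Gamma).$$
Thus the image of $C$ in $X$ has class $\sum m_j\alpha_j-\sum p_*[\Gamma_v]$, and
$$\begin{aligned}g(C)-1&=\tfrac12Q\cdot\prod D_i-Q\cdot\Gamma-\chi(\mathcal O_\Gamma)\\&=\sum m_jc_j+N(q-1)-\sum_v\big(Q_0\cdot\Gamma_v+\chi(\mathcal O_{\Gamma_v})\big).\end{aligned}$$
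By (3), the class is $\beta$ and the genus is $g$. ∎

## 3. Variants, and Examples

Let $S$ be a smooth projective surface, with canonical class $K$ and an ample divisor $H$. The class of a smooth curve now determines its genus, so we allow nodes.

Call an irreducible nodal curve in $|L|$ *regular* if its nodes impose independent conditions on $|L|$. Its nodes can then be smoothed independently [CS]. This yields regular nodal curves of every larger geometric genus up to $p_a(L)$. A regular curve has at most $\dim|L|$ nodes. When $L$ has no higher cohomology, this says
$$g\ge K\cdot L+2-\chi(\mathcal O_S).\tag{4}$$

Existence throughout the expected range is known for particular kinds of surfaces, for instance general surfaces in $\mathbb P^3$, general K3 surfaces and most general polarized Enriques surfaces [CC], [XC], [CDGK]. On an arbitrary surface, the constructions of [Ch] and [CFZ2] prescribe the positions of the nodes, which costs three conditions for each.

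For $L$ ample, let $\nu(L)$ be the supremum, over effective $\mathbb Q$-divisors numerically equivalent to $L$, of the sum of the coefficients of the rational components. Thus $\nu(L)\le H\cdot L$, and $\nu=0$ if $S$ has no rational curves.

**Theorem 2.** *Let $\mathcal K$ be a closed cone whose nonzero elements are ample, and let $\varepsilon>0$. Let $L$ be a line bundle with class in $\mathcal K$ and with $H\cdot L$ sufficiently large. Then $|L|$ contains a regular nodal curve of geometric genus $g\le p_a(L)$ in each of the following cases.*

1. *$g\ge aH\cdot L$, where $a$ depends only on $S,H,\mathcal K$.*
2. *$S$ is not birationally ruled, it has a connected étale cover of degree $\ell\ge1$, and*
$$g\ge K\cdot L+2\sqrt{L^2/\ell}+\nu(L)+\varepsilon H\cdot L.$$

One can always take $\ell=1$. On compact ball quotients, and on surfaces in abelian varieties, $\nu=0$ and $\ell$ is arbitrarily large. For them (4) is therefore sharp up to $o(H\cdot L)$.

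We first fix notation. A *map* will mean a finite morphism $f:C\to S$ from a connected nodal curve which is unramified at the nodes. Write $[f]=f_*C$, and let $\Delta$ be the zero divisor of $df$. The normal sheaf $N_f$ has torsion of length $t(f)=\deg\Delta$. Its quotient by torsion is $N'_f=\omega_C(-f^*K-\Delta)$. Hence
$$e(f):=\chi(N_f)=p_a(C)-1-K\cdot[f],\qquad H^1(N_f)^*=H^0(C,f^*K+\Delta).$$
The deformation space $\operatorname{Def}(f)$ has tangent space $H^0(N_f)$ and obstruction space $H^1(N_f)$. So each of its components has dimension $\ge e(f)$. For an irreducible curve in $S$, the symbols $e$ and $N$ refer to its normalization. We put $e_+=\max(e,0)$.

The proof has three ingredients. We break $L$ into curves with small $e$, replace these by étale covers with few obstructions, and glue the covers together. We begin with the gluing, a variant of the comb constructions of [GHS].

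**Lemma 4.** *There is a constant $c=c(S,H,\mathcal K)$ with the following property. Let $f_i:C_i\to S$ be finitely many maps from smooth curves, possibly none. Suppose that $A=L-\sum[f_i]$ has class in $\mathcal K$ and*
$$H\cdot A\ge c\Big(1+\sum\big(1+h^1(N_{f_i})\big)\Big).$$
*Then $|L|$ contains a regular nodal curve $D$ with*
$$0<e(D)-\sum e(f_i)\le cH\cdot A,\qquad h^1(N_D)\le p_g(S).$$
*We may choose $D$ to avoid a given finite set, and to meet a given curve transversally at smooth points of both.*

*Proof.* Take ample classes spanning a cone with $\mathcal K\setminus0$ in its interior. Replace them by large multiples, and add the translates of one of them by generators of $NS(S)$. We get a finite set $\mathcal B\subset NS(S)$ such that every class of large degree in $\mathcal K$ is a sum of members of $\mathcal B$. We may assume that all line bundles $B,B'$ with classes in $\mathcal B$ satisfy:

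- $H^1(B)=H^2(B)=0$;
- $|B|$ separates subschemes of length $3$;
- $B\cdot B'>K\cdot B+3$.

Write $A=B_1+\dots+B_w$ with such line bundles. Put $k_i=h^1(N_{f_i})+9$. For $c$ large, $w\ge\max(7,\sum k_i)$.

Mark $k_i$ general points on $C_i$, and assign a different index $j$ to each marked point. Choose a general curve, again called $B_j$, in each $|B_j|$, passing through the image of its marked point if it has one. Glue $B_j$ to the relevant $C_i$ at that point. Glue $B_j$ to $B_{j+1}$ at all their intersection points. This gives a map $f:C\to S$ with $[f]\in|L|$. The difference $e(f)-\sum e(f_i)$ is positive and $O(w)$.

We claim that for every subscheme $Z\subset C$ of length $\le3$,
$$H^1(N_f\otimes\mathcal I_Z)^*=\operatorname{Hom}(\mathcal I_Z,\mathcal O_C(f^*K+\Delta))=H^0(S,K).\tag{5}$$
An element of the middle group is a rational section, regular outside $Z$, whose poles have total order at most three on each component. By the first two properties of $\mathcal B$ and duality, its restriction to $B_j$ comes from a unique $\sigma_j\in H^0(S,K)$. By the third, $\sigma_j=\sigma_{j+1}$.

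Subtract this common form. On $C_i$ there remains a section of $f_i^*K+\Delta_i+Z_i$, with $Z_i$ effective of degree $3$, which vanishes at $k_i-3$ or more marked points. As $Z_i$ varies, the nonzero sections of these bundles depend, up to scalars, on at most $h^1(N_{f_i})+5<k_i-3$ parameters. The marked points are general, so the section is zero. This proves (5).

Taking $Z=\emptyset$ in (5) shows that $f$ is semiregular. Bloch's theorem [Bl, 7.3] states that the Hilbert scheme of a smooth projective variety is smooth at a semiregular local complete intersection. Apply it to $C\subset S\times\mathbb P^M$, using a nonspecial embedding in the second factor. This changes neither the obstruction space nor the space of 2-forms. Hence $\operatorname{Def}(f)$ is smooth, of dimension $e(f)+p_g$.

The class of the image divisor defines a morphism $\operatorname{Def}(f)\to\operatorname{Pic}(S)$. Restriction to $Z$, together with the derivative of this morphism, gives
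$$H^0(N_f)\to(N_f\otimes\mathcal O_Z)\oplus H^1(\mathcal O_S).\tag{6}$$
This is surjective. Indeed, the first component is onto by (5). Some $B_j$ misses $Z$, and the deformations moving only $B_j$ map onto $H^1(\mathcal O_S)$. By properness of the relative Hilbert scheme, (6) is surjective for all nearby maps and all $Z$ of length $\le3$.

So the fiber $V$ over $L$ is smooth, and its tangent spaces surject onto each $N\otimes\mathcal O_Z$. Each of the following, if present on the general member of $V$, would impose a linear relation on $N\otimes\mathcal O_Z$ for some such $Z$:

- a node of the domain, or a zero of the differential;
- two points with the same image and the same tangent line;
- three points with the same image;
- a point over the given finite set, a tangency to the given curve, or a double point on it.

Therefore the general member is the normalization of an irreducible nodal curve $D$ in the required position. By semicontinuity, $h^1(N_D)\le p_g$.

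Let $\Sigma$ be the set of $\delta$ nodes of $D$. The space $H^0(\mathcal I_\Sigma\otimes L)$, modulo the equation of $D$, embeds in the tangent space of $V$. That space has dimension
$$e(f)+p_g-h^1(\mathcal O_S)=\chi(L)-1-\delta.$$
Since $H^2(L)=0$, we get $h^0(\mathcal I_\Sigma\otimes L)\le h^0(L)-\delta$. Thus $D$ is regular. ∎

Taking no $f_i$ proves case 1 of Theorem 2. In Lemmas 5–8 we assume that $S$ is not birationally ruled. Then $K$ is pseudoeffective and rational curves do not move. In particular, a curve with $e>0$ is not rational.

Let $\Gamma\subset S$ be irreducible and not rational. A *multiple of $\Gamma$ of size $m$* is a map $f$ from a smooth curve, étale over the normalization of its image, with $[f]\equiv m\Gamma$ and $e(f)=me(\Gamma)$. Its image need not be $\Gamma$.

**Lemma 5.** *For each $\eta>0$ there are multiples $f$ of $\Gamma$, of arbitrarily large size $m$, with*
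$$\dim\operatorname{Def}(f)\le m\big(e(\Gamma)_++\eta\big).$$
*If $e(\Gamma)>0$, we may also require $h^1(N_f)\le\eta m$.*

*Proof.* A map from a smooth curve is étale over the normalization of its image exactly when it is isolated among maps with the same cycle, since branch points can be moved. This is an open condition. So small deformations of multiples are multiples, and so are their étale covers.

Also, at a general point $f'$ of a reduced component $V$ of the deformation space of a multiple,
$$\dim V\le h^0(N'_{f'}).\tag{7}$$
Indeed, a vector field on $V$ with zero image in $H^0(N')$ has a flow which does not move the image curve. This observation is due to Arbarello and Cornalba [AC].

Write $e=e(\Gamma)$. Let $\tau$ be the infimum of $t(f)/m$ over all multiples. Choose one, $f_1:C_1\to S$, whose ratio $\tau_1$ is at most $\tau+\eta$.

Pull back multiplication by a large integer $k$ on the Jacobian of $C_1$. This gives a multiple $f$, of size $m$ say, with $t(f)=m\tau_1$ and
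$$h^0(N'_f)=\sum_{\xi\in\operatorname{Pic}^0(C_1)[k]}h^0(N'_{f_1}\otimes\xi).$$
The summands are bounded, and outside a proper subvariety of $\operatorname{Pic}^0(C_1)$ they equal $\max(\chi(N'_{f_1}),0)$. The $k$-torsion points equidistribute. So for large $k$,
$$h^0(N_f)\le m\big(\max(e,\tau_1)+\eta\big).$$
Every nearby map has torsion of length at least $m\tau$. By (7) and semicontinuity,
$$me\le\dim\operatorname{Def}(f)\le h^0(N_f)-m\tau\le m\big(\max(e-\tau,\eta)+\eta\big).$$
This proves the first assertion, with $2\eta$ in place of $\eta$. If $e>0$, letting $\eta\to0$ shows that $\tau=0$. Then $h^1(N_f)=h^0(N_f)-me\le2\eta m$. ∎

On the convex cone generated by irreducible curves with $e>0$, define
$$\gamma(\xi)=\inf\Big\{\sum a_ie(\Gamma_i):\ \xi\equiv\sum a_i\Gamma_i,\ a_i>0,\ e(\Gamma_i)>0\Big\}.$$
A smooth curve $B$ has $e(B)=(B^2-K\cdot B)/2$, so this cone contains the ample cone. The function $\gamma$ is convex and homogeneous. In particular it is continuous on the ample cone.

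**Lemma 6.** *If $L$ has class in $\mathcal K$ and sufficiently large degree, then $|L|$ contains a curve $D$ as in Lemma 4 with $0<e(D)\le\gamma(L)+\varepsilon H\cdot L$.*

*Proof.* It suffices to consider a sequence of bundles with $d=H\cdot L\to\infty$ and $L/d\to\xi$. Let $c$ be the constant of Lemma 4 for a cone containing $\mathcal K\setminus0$ in its interior.

Given $0<\eta<1$, write $\xi\equiv\sum a_i\Gamma_i$ with $e(\Gamma_i)>0$ and $\sum a_ie(\Gamma_i)\le\gamma(\xi)+\eta$. By Lemma 5, choose multiples $f_i$ of $\Gamma_i$, of sizes $m_i$, with
$$\sum\frac{a_i}{m_i}\big(1+h^1(N_{f_i})\big)\le\frac\eta{2c}.$$
Take $\lfloor(1-\eta)a_id/m_i\rfloor$ copies of $f_i$. The remainder $A$ satisfies $A/d\to\eta\xi$, so Lemma 4 applies for large $d$. It gives $0<e(D)\le d(\gamma(\xi)+\eta+2c\eta)$. Now take $\eta$ small. ∎

The next lemma lets us bound $\gamma$ by means of curves with $e\le0$ as well.

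**Lemma 7.** *Let $L$ be ample with $\gamma(L)>0$. Let $\lambda$ be a linear form with $\lambda\le\gamma$ and $\lambda(L)=\gamma(L)$. Then $\lambda(\Gamma)\le1$ for every rational curve $\Gamma$, and $\lambda(\Gamma)\le e(\Gamma)_+$ for every other irreducible curve.*

*Proof.* It is enough to prove, for every map $\phi$ from a smooth curve $R$, that
$$\lambda([\phi])\le r+1,\qquad\text{where } r=\dim\operatorname{Def}(\phi).\tag{8}$$
For a rational curve $r=0$. For the other curves, apply (8) to the multiples of Lemma 5 and divide by their size.

By Lemma 6, for $m\to\infty$ there are curves $D\in|mL|$ with
$$m\gamma(L)=\lambda(D)\le e(D)\le\lambda(D)+o(m).$$
We may assume that $D$ meets $\phi(R)$ transversally, away from the singular points and branch points. There are at least $m$ intersection points.

Put $k=r+1-e(\phi)\ge1$. Let $M=\lfloor\theta m\rfloor$, where $\theta>0$ is small and fixed. Attach $M$ copies of $R$ to the normalization of $D$, each at $k$ of the intersection points, using no point twice. The resulting map $F$ has $e(F)=e(D)+M(r+1)$.

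Let $V$ be a reduced component of $\operatorname{Def}(F)$, and separate those nodes which persist on $V$. This leaves a connected map $F'$, formed from $D$ and $j$ of the copies, and $M-j$ isolated copies. The separated branches are transversal, so $V$ maps with finite fibers to $\operatorname{Def}(F')\times\operatorname{Def}(\phi)^{M-j}$. Furthermore
$$h^0(N_{F'})\le h^0(N_D)+c'j,\qquad c'=h^0(N_\phi)+k.$$
Therefore
$$e(D)+M(r+1)\le\dim V\le e(D)+p_g+c'j+Mr.$$
So $j\ge(M-p_g)/c'$, which grows linearly with $m$.

The deformation of $F'$ at a general point of $V$ has smooth domain. It is birational onto its image $D'$, because $D$ has multiplicity one in $[F']$. We have
$$e(D)-M|e(\phi)|\le e(D')\le e(D)+j(r+1),$$
and the left side is positive for small $\theta$. Hence
$$\lambda(D)+j\lambda([\phi])=\lambda(D')\le e(D')\le\lambda(D)+o(m)+j(r+1).$$
Divide by $j$ and let $m\to\infty$. This proves (8). ∎

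It remains to break $L$. The following is a form of Mori's bend and break for curves of any genus.

**Lemma 8.** *Every effective divisor on $S$ is numerically equivalent to a sum of irreducible curves $\Gamma$, each satisfying either $e(\Gamma)\le0$ or $e(\Gamma)^2\le4\Gamma^2$.*

*Proof.* Among the effective divisors in the class, consider those with the most components, counted with multiplicity. Among these, choose one for which the sum of the geometric genera is least. Let $\Gamma$ be a component, of geometric genus $g$, with $e=e(\Gamma)>0$.

Let $V$ be a component, containing the normalization of $\Gamma$, of the space of stable maps of genus $g$. It is projective, of dimension $r\ge e$. By our choices, the cycle of every member is a reduced irreducible curve of geometric genus $\ge g$. So every member has smooth domain and is birational onto its image. In particular $V$ carries a universal family, and distinct members have distinct images.

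A complete family of distinct curves of positive dimension covers the surface. Its members through any given point therefore form a nonempty subset of codimension $\le1$.

Fix $x\in S$, and let $j\ge1$ be the largest multiplicity at $x$ of a member of $V$. In the $j$-th relative symmetric power of the universal curve, the condition $Z\subset f^{-1}(x)$ is given locally by $2j$ equations. Thus there is a complete family $V'\subset V$, of dimension $\ge r-j$, whose members have multiplicity exactly $j$ at $x$.

On this family $f^{-1}(x)$ is a relative Cartier divisor. So the family lifts to the blowup of $S$ at $x$, and the lifted curves have degree $j$ on the exceptional curve $E$. If $\dim V'>j$, some member would pass through $j+1$ given points of $E$. This is impossible. Hence $e\le r\le2j$.

Since $\Gamma$ moves, $K\cdot\Gamma\ge0$. The genus formula for a member of $V'$ gives
$$j(j-1)\le2p_a(\Gamma)-2g=\Gamma^2-K\cdot\Gamma-2e\le\Gamma^2-2e.$$
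Together with $j\ge\max(1,e/2)$, this yields $\Gamma^2\ge e^2/4$. ∎

*Proof of Theorem 2, case 2.* A curve $D\in|L|$ has geometric genus $K\cdot L+1+e(D)$. By Lemma 6 it suffices to show, for $L$ ample, that
$$\gamma(L)\le2\sqrt{L^2/\ell}+\nu(L).$$
We may assume $\gamma(L)>0$. By convexity there is a form $\lambda$ as in Lemma 7.

Let $\pi:S'\to S$ be the étale cover. Lemma 8, applied to a multiple of $\pi^*L$, gives $\pi^*L\equiv\sum a_i\Gamma_i$ with $a_i\in\mathbb Q_{>0}$. By the Hodge index theorem,
$$e(\Gamma_i)_+\le\frac{2\,\pi^*L\cdot\Gamma_i}{\sqrt{\ell L^2}}.$$
The normalization of $\Gamma_i$ is étale over that of $\pi(\Gamma_i)$. So Lemma 7 gives $\lambda(\pi_*\Gamma_i)\le e(\Gamma_i)_+$ if $\pi(\Gamma_i)$ is not rational. If it is rational, then $\pi_*\Gamma_i=\pi(\Gamma_i)$ and $\lambda(\pi_*\Gamma_i)\le1$. Summing,
$$\ell\gamma(L)=\sum a_i\lambda(\pi_*\Gamma_i)\le2\sqrt{\ell L^2}+\ell\nu(L).\qquad∎$$

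Now let the class vary. Let $G_d$ be the largest integer which is not the geometric genus of an irreducible curve on a very general surface of degree $d$ in $\mathbb P^3$. Ciliberto, Flamini and Zaidenberg proved that $G_d=O(d^{8/3})$, and asked whether this is sharp [CFZ1], [CFZ2, §3]. For arbitrary smooth surfaces their bound has order $d^3$.

**Theorem 3.** *Every smooth surface of degree $d$ in $\mathbb P^3$ contains irreducible curves of every geometric genus $g\ge\frac12d^{5/2}+O(d^{7/3})$. Moreover $G_d=\frac12d^{5/2}+O(d^{7/3})$.*

*Proof.* Let $d$ be large, and let $H$ be the plane class. Put $p(m)=p_a(mH)=\frac12md(m+d-4)+1$. If $p(m-1)<g\le p(m)$, write
$$p(m)-g=kd+j,\qquad0\le j<d,\qquad0\le k<m+d/2.$$
Choose $a_0$ maximal with $\binom{a_0}2\le k$. By Gauss's theorem on sums of three triangular numbers,
$$k=\sum_{i=0}^3\binom{a_i}2,\qquad a_0\le\sqrt{d+2m}+1,\qquad a_1,a_2,a_3\le\sqrt{2a_0}+1.$$

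Blow up the intersections of $S$ with four general lines, with total exceptional divisors $E_0,\dots,E_3$. Also blow up $j$ general points, with total exceptional divisor $E$. The classes $H-E_i$ are base point free. So is $uH-E$ for $u=\lceil(6d)^{1/3}\rceil$, because at most $h^0(\mathcal O_S(u))-3$ general points are cut out on $S$, as a scheme, by forms of degree $u$ [CFZ2, §1].

If $m>\sum a_i+2u$, the class $mH-\sum a_iE_i-2E$ is therefore big and base point free. Its general member is smooth and connected, of genus $p(m)-kd-j=g$. The inequality holds for all $m\ge\sqrt d+cd^{1/3}$, with $c$ an absolute constant. This proves the first assertion.

On a very general surface every curve lies in some $|mH|$, by the Noether–Lefschetz theorem. Its geometric genus lies between $\frac12md(d-5)+1$ and $p(m)$ [Cl], [Xu]. For $m=\lfloor\sqrt d\rfloor-1$ we have $p(m-1)+1<\frac12md(d-5)+1$. So $p(m-1)+1=\frac12d^{5/2}+O(d^2)$ is a gap. ∎

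Finally we return to Theorem 1, to show that its form cannot be improved in general.

**Example 1.** Let $X=C_1\times\dots\times C_n$, where each $C_i$ has genus $\ge2$. Applying Hurwitz's formula to the projections gives $2g-2\ge K_X\cdot C/n$ for every irreducible curve $C$ of geometric genus $g$. So the linear lower bound is needed. The quadratic upper bound is needed on every $X$, since $g\le\binom{d-1}2$ when $H$ is very ample.

**Example 2.** Let $X$ be the blowup of $\mathbb P^3$ at a point. Let $l$ be the class of a general line, and $l'$ the class of a line in the exceptional plane $E$. Then $l+l'$ is interior to the cone of effective curves. No positive multiple of it contains an irreducible curve, because such a curve would meet $E$ negatively and so lie in $E$. Thus the movable cone cannot be replaced by the effective cone.

We have not determined whether $P$ can always be taken empty in Theorem 1, or whether the terms $2\sqrt{L^2/\ell}$ and $\nu(L)$ can be removed from Theorem 2.
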